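# A Dichotomy for Linear-Vertex Kernels of $H$-Free Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, $H$-Free Deletion asks whether $k$ vertex deletions suffice to destroy all induced copies of $H$ in a given graph. Kernels with $O(k)$ vertices are known for Vertex Cover ($H=K_2$) and Cluster Vertex Deletion ($H=P_3$). We show that, up to complementation, there are no other cases unless $\mathrm{NP}=\mathrm{coNP}$.

The dichotomy follows from a general lower bound. If a hereditary graph class is closed under disjoint union and contains all stars but not all graphs, then its vertex deletion problem has no compression with $o(k^2\log k)$ bits. This rules out linear-vertex kernels for $d$-Path Vertex Cover for every $d\ge4$, answering a question of Červený and Suchý. We also prove that the optimal compression exponent of $H$-Free Deletion grows linearly with the order of $H$. Finally, hitting a finite family of connected subgraphs can be compressed to $O(k^2)$ bits exactly when the family contains a star.

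## 1. Introduction

Lewis and Yannakakis [13] determined the classical complexity of all hereditary vertex deletion problems at once. For a graph class $\Pi$, let $\Pi$-Deletion be the problem of deciding whether at most $k$ vertex deletions turn a given graph into a member of $\Pi$. Their result reads as follows.

**LY-Theorem [13].** *If a hereditary class $\Pi$ contains infinitely many graphs and misses infinitely many graphs, then $\Pi$-Deletion is NP-hard.*

Thus NP-hardness does not distinguish between these problems, whereas the known results on polynomial-time data reduction vary widely. The theorem of Nemhauser and Trotter [14] gives a kernel with $2k$ vertices for Vertex Cover [6]. For many other deletion problems, no kernel with a linear number of vertices has been found.

Dell and van Melkebeek [7] adapted the reduction of Lewis and Yannakakis to exclude compressions with $O(k^{2-\varepsilon})$ bits for all nontrivial subgraph-closed classes, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. This bound says nothing about linear-vertex kernels, since a graph on $O(k)$ vertices can carry $\Theta(k^2)$ bits. Stronger bounds are known for particular classes, such as graphs excluding a large clique minor [12]. We prove a general lower bound that exceeds $k^2$.

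**Motivation.** The basic deletion problems forbid a single induced subgraph $H$, say on $h$ vertices. As special cases of $h$-Hitting Set, they have kernels with $O(k^{h-1})$ vertices [1] and compressions with $O(k^h\log k)$ bits [9].

Fomin et al. [11] broke the quadratic vertex bound for $H=P_3$ and asked for a linear one, which Bessy et al. [3] obtained. Sheng and Xiao [15] recently gave a randomized kernel with a near-linear number of elements for $h$-Hitting Set. That kernel introduces new elements and does not transfer to $H$-Free Deletion, as noted in [16]. To our knowledge it has remained open which graphs $H$ admit a linear-vertex kernel, even for $H=P_4$, which is Cograph Deletion.

The same question arises for subgraphs that need not be induced. Here $d$-Path Vertex Cover asks to hit all paths on $d$ vertices. It has a linear-vertex kernel for $d=3$, and Červený and Suchý [5] asked whether one exists for any $d\ge4$.

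**Our results.** The main theorem settles the induced case.

**Theorem 1 (Dichotomy).** *Assume $\mathrm{NP}\ne\mathrm{coNP}$, and let $H$ have at least two vertices. Then $H$-Free Deletion has a kernel with $O(k)$ vertices if and only if $H$ or its complement is $K_2$ or $P_3$. For every other $H$, it has no compression with $o(k^2\log k)$ bits, and hence no kernel with $o(k\sqrt{\log k})$ vertices.*

We derive it from a statement in the style of the LY-Theorem. A class is *additive* if it is closed under disjoint union.

**Theorem 2.** *Let $\Pi$ be a hereditary and additive class that contains all stars but not all graphs. Unless $\mathrm{NP}=\mathrm{coNP}$, $\Pi$-Deletion has no compression with $o(k^2\log k)$ bits.*

Theorem 2 covers $d$-Path Vertex Cover for all $d\ge4$. It also covers deletion to forests, to bipartite, planar, chordal or interval graphs, and to graphs of any fixed positive treewidth. The bound is best possible: for $d=4$ and $d=5$, $d$-Path Vertex Cover has kernels with $O(k^2)$ edges [4], and hence with $O(k^2\log k)$ bits. Lower bounds for the special case of Feedback Vertex Set are the subject of [18], and we claim no priority for that case.

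For larger $H$ the lower bound grows.

**Theorem 3.** *Let $H$ have $h$ vertices, and let $r$ be the larger of the degeneracies of $H$ and its complement. Then $r\ge(1-1/\sqrt2)(h-1)$. If $r\ge2$, then $H$-Free Deletion has no compression with $o(k^r\log k)$ bits unless $\mathrm{NP}=\mathrm{coNP}$.*

The optimal exponent is therefore $\Theta(h)$. For long paths and cycles it lies between $h-3$ and $h$.

On the positive side, bounded degree removes the logarithmic factor.

**Theorem 4.** *Let $\Pi$ be a class of bounded maximum degree defined by finitely many connected forbidden induced subgraphs. Then $\Pi$-Deletion has a kernel with $k\cdot2^{O(\sqrt{\log k})}$ vertices and a compression with $O(k^2)$ bits.*

**Corollary 5.** *Assume $\mathrm{NP}\ne\mathrm{coNP}$, and let $\mathcal F$ be a nonempty finite family of connected graphs with at least one edge each. Hitting all subgraphs isomorphic to members of $\mathcal F$ has a compression with $O(k^2)$ bits if $\mathcal F$ contains a star. Otherwise it has none with $o(k^2\log k)$ bits.*

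Our proofs use the following earlier ideas.

- Tian, Pan, and Xiao [16], building on Fomin and Golovach [10], showed how to turn encodings of table lookups into lower bounds that are sharp up to constant factors. They applied this to edge modification and obtained, among other results, a $k^2\log k$ bound for diamond-free edge deletion. Section 3.3 follows their argument. What is new here is a table encoding that works for arbitrary classes as in Theorem 2.
- The choice of an extremal forbidden tree in Section 4 is modeled on [13], and Lemma 11 is the vertex deletion analogue of a reduction of Aravind, Sandeep, and Sivadasan [2].
- Theorem 4 uses the technique of Fellows, Guo, Moser, and Niedermeier [8] for Bounded-Degree Deletion: maximum star packings, alternating paths, and growing sets of excluded vertices. Their journal version uses large stars to obtain $O(k^{1+\varepsilon})$ vertices for that problem. Xiao [17] later presented a linear bound for it.

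## 2. Preliminaries

Graphs are finite and simple, and logarithms are binary. A *star* is a graph $K_{1,s}$ with $s\ge0$. A class is *hereditary* if it is closed under induced subgraphs. A *solution* for $G$ is a vertex set $S$ with $G-S\in\Pi$. If $\Pi$ is hereditary and $J\notin\Pi$, then every solution meets every induced copy of $J$. The *degeneracy* of a graph is the largest minimum degree of its subgraphs. A *2-connected block* is a block with at least three vertices.

A *compression* with $g(k)$ bits is a polynomial-time algorithm that maps $(G,k)$ to a string of at most $g(k)$ bits from which the answer is determined. In particular, instances with equal images have equal answers. A *kernel* outputs an equivalent instance of the same problem. A kernel with $\nu$ vertices gives a compression with $O(\nu^2)$ bits, because its parameter can be capped at $\nu$.

We compare finite multisets of positive integers by sorting them in nonincreasing order and comparing lexicographically, a proper prefix being smaller. This is a well-order. A multiset becomes smaller if we remove some elements and add any number of integers smaller than one of the removed elements.

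## 3. A Lower Bound for Classes with a Template

All our lower bounds come from one reduction. We first isolate what it requires of $\Pi$.

**Definition.** Let $J\notin\Pi$ be a graph with a partition $V(J)=R\cup K$ and vertices $c\in R$, $y\in K$, and $v\in V(J)$. Suppose that there is no edge between $R\setminus\{c\}$ and $K$. A *flap* is a copy of $J[K]-y$. To attach a *$c$-flap* (a *$y$-flap*) to a vertex means to add a new flap and join that vertex to the copies of the neighbors of $c$ (of $y$).

We call $(J,R,c,y,v)$ an *$r$-template* for $\Pi$ if $v$ has degree at least $r$ and $\Pi$ contains all graphs of the following two types.

- **T1.** The graph $J[R]$ with any number of $c$-flaps and $y$-flaps attached to $c$.
- **T2.** Two disjoint copies of $J-v$, extended as follows. Call the copies of the neighbors of $v$ *marked*. Attach one $y$-flap to each marked vertex. Then add any number of vertices, each having at most $r-1$ neighbors, all of them marked.

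**Theorem 6.** *Let $r\ge2$, and let $\Pi$ be a hereditary and additive class with an $r$-template. Unless $\mathrm{NP}=\mathrm{coNP}$, $\Pi$-Deletion has no compression with $o(k^r\log k)$ bits.*

We prove Theorem 6 in the rest of this section. Fix a template, and let $u_1,\dots,u_t$ be the neighbors of $v$, so that $t\ge r$. Hidden constants may depend on the template.

### 3.1. The Construction

Informally, the graph we build forces a solution to select one copy of $J$ on each of two sides, out of $\Theta(k^r)$ candidates per side. After paying for this selection, the solution can afford one further deletion. The two selected copies must therefore share a vertex. Which copies share a vertex is specified by a matching between the two sides, and such a matching can store $\Theta(k^r\log k)$ bits.

**Tables.** Let $\ell$ be a sufficiently large power of two, let $p=2^\ell$, and identify the field $\mathbb F$ of order $p$ with $\{0,1\}^\ell$. Fix distinct $\gamma_1,\dots,\gamma_t\in\mathbb F$. Let $\mathcal P$ be the set of polynomials over $\mathbb F$ of degree less than $r$, and put
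$$\operatorname{agr}(f,g)=|\{i: f(\gamma_i)=g(\gamma_i)\}|.$$
Distinct $f,g\in\mathcal P$ satisfy $\operatorname{agr}(f,g)\le r-1$.

A polynomial in $\mathcal P$ is a *key* if its coefficient of degree $r-1$ begins with $2t+1$ zero bits. A *table* is a map $\mu$ from the keys to $\mathcal P$ such that
$$\operatorname{agr}(f,f')+\operatorname{agr}(\mu(f),\mu(f'))\le r-1\qquad\text{for all distinct keys }f,f'.\tag{1}$$
Tables are injective, since $t\ge r$. They can be recognized in time polynomial in $p$.

An *address* is a pair $(f,j)$, where $f$ is a key and $1\le j\le\ell$. The number of addresses is
$$n=\ell p^r/2^{2t+1}.$$
This is a power of two, so we identify addresses with strings of $\log n$ bits. Let $\mu[f,j]$ be the $j$th bit of the constant coefficient of $\mu(f)$. These $n$ bits form the *content* of $\mu$.

A *query* is a Boolean circuit $C$ of size at most $p$ that accepts or rejects its input and also outputs an address. The pair $(C,\mu)$ is *positive* if $C$ accepts some input whose address $\theta$ satisfies $\mu[\theta]=1$. We now turn $(C,\mu)$ into an instance $(G,k)$ in five steps.

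**Step 1: the choice graph.** By the usual gate-by-gate translation, construct a 3-CNF formula $\Phi$ of size $O(p)$. Its variables include the bits of an input $w$ of $C$, of two polynomials $f_0,f_1\in\mathcal P$, and of the $2t$ values $f_\sigma(\gamma_i)$ for $\sigma\in\{0,1\}$. It expresses that these values are correct, that $C$ accepts $w$ with an address $(f_0,j)$, and that bit $j$ of the constant coefficient of $f_1$ is one. Thus
$$(C,\mu)\text{ is positive}\iff\Phi\text{ has a satisfying assignment with }f_1=\mu(f_0).\tag{2}$$

The *choice graph* $F$ consists of the following vertex-disjoint cliques and edges between them.

- Each variable has a clique with one vertex per truth value.
- Each clause has a clique with one vertex per literal. That vertex is adjacent to the truth value falsifying the literal.
- Each pair $(\sigma,i)$ has a clique of *selectors* $s(\sigma,i,a)$, $a\in\mathbb F$. This selector is adjacent to every truth value that contradicts a bit of the equation $f_\sigma(\gamma_i)=a$.

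Let $\tau$ be the number of cliques. A *transversal* is an independent set of $F$ meeting all $\tau$ cliques. Every satisfying assignment extends to a transversal. Conversely, every transversal defines a satisfying assignment, and its selectors are the vertices $s(\sigma,i,f_\sigma(\gamma_i))$. Note that $|V(F)|=O(p)$.

**Step 2: the conflict graph.** Replace every vertex of $F$ by two nonadjacent copies, joining all copies of adjacent vertices. Call the result $F^{(2)}$. For every triple $(\sigma,i,a)$, add a *guard* $x(\sigma,i,a)$ and a *port* $q(\sigma,i,a)$. Join the guard to this port and to both copies of $s(\sigma,i,a)$. This gives the *conflict graph* $\Omega$. Orient its edges so that every port is the head of its only edge, and otherwise arbitrarily.

**Step 3: realizing the conflicts.** Start $G$ with the vertex set of $\Omega$ and no edges. For each vertex $x$ of $\Omega$ that is not a port, add a copy $R_x$ of $J[R]$ in which $x$ plays $c$.

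For each arc $(x,x')$ of $\Omega$, add one flap, attached to $x$ as a $c$-flap and to $x'$ as a $y$-flap. Add the edge $xx'$ if and only if $cy\in E(J)$. Then $R_x$, this flap, and $x'$ induce a copy of $J$.

**Step 4: the two sides.** For each $\sigma\in\{0,1\}$, add a copy of $J-v$ in which every $u_i$ is replaced by the $p$ ports $q(\sigma,i,a)$. These $p$ ports are pairwise nonadjacent and inherit the adjacencies of $u_i$. The other vertices of the copy are called *base vertices*.

**Step 5: the table vertices.** For each $\sigma\in\{0,1\}$ and $f\in\mathcal P$, add a *table vertex* $z(\sigma,f)$ adjacent to the $t$ ports $q(\sigma,i,f(\gamma_i))$. For each key $f$, identify $z(0,f)$ with $z(1,\mu(f))$. Finally, set
$$k=2(|V(F)|-\tau)+2tp+1.$$

The construction takes time polynomial in $p$, and $k=\Theta(p)$.

The vertex $z(\sigma,f)$, the ports $q(\sigma,i,f(\gamma_i))$, and the base vertices of side $\sigma$ induce a copy of $J$. We denote it by $J_\sigma(f)$. By construction,
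$$J_0(f)\text{ and }J_1(g)\text{ share a vertex}\iff f\text{ is a key and }g=\mu(f).\tag{3}$$

### 3.2. Correctness

We first show that condition (1) leaves room for many tables.

**Lemma 7.** *The tables have at least $2^{3n/4}$ distinct contents.*

*Proof.* Choose the values of $\mu$ one key at a time, and let $f$ be the current key. If a value $g$ violates (1), then there are an earlier key $f'$ and sets $I,I'\subseteq\{1,\dots,t\}$ with the following properties:

- $|I|\le r-1$ and $|I|+|I'|=r$;
- $f'$ agrees with $f$ at the points indexed by $I$;
- $g$ agrees with $\mu(f')$ at the points indexed by $I'$.

Fix $I$ and $I'$. The coefficient of degree $r-1$ of a key has $p/2^{2t+1}$ possible values. For each of them, exactly $p^{r-1-|I|}$ polynomials agree with $f$ on $I$. Hence there are at most $p^{r-|I|}/2^{2t+1}$ choices for $f'$. Each of them excludes $p^{r-|I'|}=p^{|I|}$ values $g$.

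Summing over at most $4^t$ pairs $(I,I')$, at most $p^r/2$ values are excluded. The remaining values have at least $p/2$ distinct constant coefficients.

There are $n/\ell$ keys, so we obtain at least $(p/2)^{n/\ell}=2^{n-n/\ell}$ distinct contents. This is at least $2^{3n/4}$ for $\ell\ge4$. ∎

The next two lemmas show that $(G,k)$ is a yes-instance exactly when $(C,\mu)$ is positive.

**Lemma 8.** *If $(C,\mu)$ is positive, then $G$ has a solution of size $k$.*

*Proof.* By (2), there is a transversal whose assignment satisfies $f_1=\mu(f_0)$. Call the $2t$ triples $(\sigma,i,f_\sigma(\gamma_i))$ *selected*. Let $S$ consist of

- all vertices of $F^{(2)}$ except the two copies of each vertex of the transversal;
- the guards of the selected triples and the ports of all other triples;
- the vertex $z(0,f_0)=z(1,f_1)$.

Then $|S|=k$, and $S$ covers all edges of $\Omega$. Consequently, $G-S$ is a disjoint union of graphs of the following three kinds.

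First, each remaining vertex $x$ of $\Omega$ that is not a port forms a graph of type T1 together with $R_x$ and the flaps of its arcs.

Second, there are the graphs $R_x-x$ with $x\in S$, and the flaps of arcs with both ends in $S$. These are induced subgraphs of graphs of type T1.

Third, there is the graph formed by the base vertices, the selected ports, their flaps, and the remaining table vertices. The base vertices and selected ports induce two copies of $J-v$, and each selected port carries one $y$-flap. A remaining table vertex that arose by identification belongs to a key $f\ne f_0$. By (1), it has
$$\operatorname{agr}(f,f_0)+\operatorname{agr}(\mu(f),f_1)\le r-1$$
neighbors. Any other remaining table vertex is $z(\sigma,f)$ with $f\ne f_\sigma$, and it has $\operatorname{agr}(f,f_\sigma)\le r-1$ neighbors. So this graph has type T2.

Since $\Pi$ is hereditary and additive, $G-S\in\Pi$. ∎

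**Lemma 9.** *If $G$ has a solution of size at most $k$, then $(C,\mu)$ is positive.*

*Proof.* Let $S$ be such a solution. Form $S'$ by replacing every vertex of $S$ that lies in some $R_x$, or in the flap of some arc $(x,x')$, by $x$. Then $|S'|\le k$. Since $S$ meets the copies of $J$ from Step 3, the set $S'$ is a vertex cover of $\Omega$. It also meets every $J_\sigma(f)$, because ports, base vertices, and table vertices are not replaced.

Each of the $\tau$ doubled cliques of $F^{(2)}$ has at most two vertices outside $S'$. Moreover, $S'$ meets each of the $2tp$ disjoint edges between guards and ports. If $S'$ contained a whole doubled clique, then
$$|S'|\ge2(|V(F)|-\tau)+2+2tp>k.$$
Hence every clique of $F$ has a vertex with a copy outside $S'$. These vertices form a transversal. Let $f_0,f_1$ be the polynomials in its assignment, and define selected triples as in Lemma 8.

The guards of the selected triples lie in $S'$, because each has a neighbor in $\Omega$ outside $S'$. Thus $S'$ contains at least $2(|V(F)|-\tau)$ vertices of $F^{(2)}$, the $2t$ selected guards, and a guard or port of each of the $2t(p-1)$ other triples. These are $k-1$ vertices, none of which lies in $J_0(f_0)$ or $J_1(f_1)$.

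A single further vertex must therefore meet both copies. By (3) we have $f_1=\mu(f_0)$, and (2) completes the proof. ∎

### 3.3. From Compression to NP = coNP

This subsection adapts the collision and affine hull arguments of [16], which build on [10], to our tables. Suppose that $\Pi$-Deletion has a compression with $o(k^r\log k)$ bits. Let $\kappa(C,\mu)$ be its output on the instance constructed from $(C,\mu)$.

Since $k=\Theta(p)$ and $n=\Theta(p^r\log p)$, the string $\kappa(C,\mu)$ has fewer than $n/2$ bits for all sufficiently large $p$. By Lemmas 8 and 9, if $\kappa(C,\mu)=\kappa(C,\mu')$, then $(C,\mu)$ and $(C,\mu')$ are both positive or both not.

Consider a circuit $\psi$ that accepts or rejects its input and also outputs a string of fixed length. We say that $\psi$ *singles out* $\xi$ if it accepts some input and all accepted inputs have output $\xi$.

**Lemma 10.** *There is a nondeterministic polynomial-time procedure that has a successful run on every $\psi$, and whose successful runs produce a list of strings. If $\psi$ singles out $\xi$, then every such list contains $\xi$.*

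*Proof.* Choose a sufficiently large admissible $p$ that is polynomial in $|\psi|$ and bounds the size of the circuits below. This is possible because those circuits have size polynomial in $|\psi|$ and $\log p$, and consecutive admissible values of $p$ differ by squaring.

Maintain a list $L$ of prefixes, initially containing only the empty string. In round $j$, extend every member of $L$ by one bit in both ways. Then repeat the following while $|L|\ge4n$.

1. Guess an $\mathbb F_2$-affine map $\eta:\{0,1\}^j\to\{0,1\}^{\log n}$. Let $C$ be the query that accepts the same inputs as $\psi$ and outputs the image under $\eta$ of the first $j$ output bits of $\psi$.
2. Guess tables $\mu,\mu'$ and a prefix $\pi\in L$. Fail unless $\kappa(C,\mu)=\kappa(C,\mu')$ and $\mu[\eta(\pi)]\ne\mu'[\eta(\pi)]$.
3. Remove $\pi$ from $L$.

Output $L$ once its strings have full length. The list never has more than $8n$ members, so the running time is polynomial.

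Suppose that $\psi$ singles out $\xi$ and that $\pi$ is a prefix of $\xi$. Then $(C,\mu)$ is positive exactly when $\mu[\eta(\pi)]=1$, and likewise for $\mu'$. The test in Step 2 cannot succeed, so no prefix of $\xi$ is ever removed.

It remains to show that successful guesses always exist. For a uniformly random affine map $\eta$, the values on $L$ are uniform and pairwise independent. By Chebyshev's inequality, a given address is missed with probability at most $n/|L|\le1/4$. Fix a map that misses at most $n/4$ addresses.

By Lemma 7, the table contents have at least $2^{n/2}$ distinct restrictions to $\eta(L)$. There are fewer than $2^{n/2}$ possible strings $\kappa(C,\mu)$. Hence two tables with the same string differ at an address in $\eta(L)$. ∎

*Proof of Theorem 6.* We give a nondeterministic polynomial-time test for the unsatisfiability of a circuit $\varphi$ with $m$ inputs. It consists of $m+1$ rounds of the following form.

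For $e=0,\dots,m$, let $\psi_e$ accept the tuples of $e+1$ satisfying assignments of $\varphi$ that are affinely independent over $\mathbb F_2$. Its output is the reduced echelon system of equations for their affine hull, padded to a fixed length.

Apply Lemma 10 to every $\psi_e$, and collect the affine subspaces described in the resulting lists. Let $M$ be their number. If $\varphi$ is satisfiable, then the affine hull $A$ of all its satisfying assignments is among them, because $\psi_{\dim A}$ singles out its description.

Reject if a collected subspace with at most $M$ points contains a satisfying assignment. Otherwise, guess a linear form $\lambda$ and verify that it is nonconstant on every collected subspace with more than $M$ points. Such a form exists, since a random form is constant on each of these subspaces with probability less than $1/M$. Replace $\varphi$ by $\varphi\wedge(\lambda=0)$.

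Accept if all rounds are completed. An unsatisfiable circuit has an accepting run.

Now suppose that $\varphi$ is satisfiable and a round is completed. Then $|A|>M$, so $\lambda$ is nonconstant on $A$ and hence on the satisfying assignments. The new circuit is therefore satisfiable, and its affine hull has smaller dimension. This cannot happen $m+1$ times. Thus unsatisfiability is in NP, and $\mathrm{NP}=\mathrm{coNP}$. ∎

## 4. Finding Templates

### 4.1. Classes Containing All Stars

*Proof of Theorem 2.* By Theorem 6, it suffices to find a 2-template. For $r=2$, the vertices added last in T2 are isolated or pendant. Since $\Pi$ is additive and misses some graph, it misses a connected graph. We distinguish two cases.

**Case 1: $\Pi$ misses a tree.** For a tree $J$ and a vertex $c$, let $\alpha(J,c)$ be the multiset of the orders of the components of $J-c$. Choose a tree $J\notin\Pi$ and a vertex $c$ that minimize $\alpha(J,c)$.

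Since $J$ is not a star, $J-c$ has a component with vertex set $K$ such that $|K|\ge2$. Let $R=V(J)\setminus K$. Let $v$ be the neighbor of $c$ in $K$, and let $y\ne v$ be a leaf of $J[K]$. Then $v$ has degree at least two. Every flap is a tree on $|K|-1$ vertices and is attached by exactly one edge.

A graph of type T1 is a tree. Its multiset at $c$ arises from $\alpha(J,c)$ by replacing $|K|$ with smaller numbers. By minimality, it belongs to $\Pi$.

In a graph of type T2, every component is an isolated vertex or a tree with exactly one marked vertex $u$. If $u$ is a copy of $c$, the component is $J[R]$ with a flap and pendant vertices attached to $c$, and the same argument applies. Otherwise, deleting $u$ from the component leaves only parts with fewer than $|K|$ vertices. In both cases the multiset at $u$ is smaller than $\alpha(J,c)$. So all components belong to $\Pi$, and additivity gives T2.

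**Case 2: $\Pi$ contains all trees.** For a graph $J$, let $\beta(J)$ be the multiset of the orders of its 2-connected blocks. Choose a connected graph $J\notin\Pi$ that minimizes $\beta(J)$. It has a 2-connected block, because it is not a tree.

Fix a vertex $o$ of $J$. Let $Q$ be a 2-connected block at maximum distance from $o$, and let $c$ be the vertex of $Q$ closest to $o$. Let $K$ be the vertex set of the component of $J-c$ containing $Q-c$, and put $R=V(J)\setminus K$.

Any other 2-connected block of $J[K\cup\{c\}]$ would lie below $Q$ in the block tree rooted at $o$, and would be farther from $o$. Hence $Q$ is the only one. Let $y=v$ be any vertex of $Q-c$. Its degree is at least two.

A flap together with the vertex to which it is attached is a copy of $J[K\cup\{c\}]-y$ or of $J[K]$. All 2-connected blocks of these two graphs are smaller than $Q$. Every 2-connected block of $J[R]$ or of $J-v$ is either a block of $J$ other than $Q$ or is contained in $Q-v$.

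Gluing graphs at a single vertex and adding pendant vertices create no new 2-connected blocks. Moreover, the two copies of $J-v$ in T2 lie in different components.

Consequently, for each component of a graph of type T1 or T2, the multiset $\beta$ arises from $\beta(J)$ by removing $|V(Q)|$, possibly removing further elements, and adding numbers smaller than $|V(Q)|$. By minimality, the component belongs to $\Pi$. Additivity gives T1 and T2. ∎

### 4.2. One Forbidden Induced Subgraph

Complementing the input shows that $H$-Free Deletion and $\overline H$-Free Deletion have the same kernel and compression bounds. We need one more reduction, whose edge modification version appears in [2].

**Lemma 11.** *Let $H$ be nonregular, and obtain $H'$ by deleting all vertices of minimum degree from $H$. Then $H'$-Free Deletion reduces to $H$-Free Deletion in polynomial time without changing $k$.*

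*Proof.* Let $\delta$ be the minimum degree of $H$, and let $L$ be the set of vertices of degree $\delta$. Let $(G,k)$ be given, where we may assume $k\le|V(G)|$. For every induced embedding of $H'$ in $G$, add $k+1$ copies of $H[L]$, each joined to the embedded graph as in $H$. Call the result $G'$. Every new vertex has degree $\delta$ in $G'$.

In any induced copy of $H$ in $G'$, the vertices playing $H'$ have degree greater than $\delta$ and therefore belong to $G$. So every solution for $G$ is a solution for $G'$.

Conversely, let $S$ be a solution for $G'$ with $|S|\le k$. If $G-S$ contained an induced $H'$, one of the associated copies of $H[L]$ would avoid $S$ and complete an induced $H$. ∎

*Proof of Theorem 1.* Linear-vertex kernels exist for $K_2$ [6, 14] and for $P_3$ [3], and hence for their complements.

Let $H$ be any other graph on at least two vertices. By complementing if necessary, assume that $H$ is connected. If $H$ is not a star, then the class of $H$-free graphs is hereditary and additive and contains all stars. So Theorem 2 applies.

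Otherwise, $H=K_{1,s}$ with $s\ge3$. Its complement is $K_s$ plus an isolated vertex. The lower bound for $K_s$, just proved, transfers by Lemma 11. ∎

*Proof of Theorem 3.* A graph on $h$ vertices with degeneracy at most $r$ has an ordering in which each vertex has at most $r$ later neighbors. It therefore has at least $\binom{h-r}{2}$ nonedges. Applying this to $H$ and $\overline H$ gives
$$(h-r)(h-r-1)\le h(h-1)/2.$$
It follows that $h-r-1\le(h-1)/\sqrt2$, which is the claimed bound on $r$.

Now let $r\ge2$. First suppose that $H$ is 2-connected and has minimum degree at least $r$. Take $J=H$, any vertex $c$, the set $R=\{c\}$, and any vertex $y=v\ne c$.

Every block of a graph of type T1 has fewer than $|V(H)|$ vertices, so the graph is $H$-free. In a graph of type T2, the vertices added last have degree below $r$ and lie in no copy of $H$. After removing them, all blocks again have fewer than $|V(H)|$ vertices. Hence we have an $r$-template, and Theorem 6 applies.

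For general $H$, assume by complementation that $H$ has degeneracy $r$. Apply Lemma 11 repeatedly while the minimum degree is below $r$. A subgraph of minimum degree $r$ survives all these steps, so we reach a nonempty graph $H_1$ of minimum degree at least $r$. If $H_1$ is 2-connected, we are done.

Otherwise, $H_1-c$ is disconnected for some vertex $c$, and each of its components has at least $r$ vertices. Thus $\overline{H_1}-c$ has a spanning complete bipartite subgraph whose sides both have at least $r$ vertices. In particular, $\overline{H_1}-c$ is 2-connected and has minimum degree at least $r$.

If $c$ has degree at least $r$ in $\overline{H_1}$, then $\overline{H_1}$ has these two properties as well. If not, $c$ is the unique vertex of minimum degree in $\overline{H_1}$, and Lemma 11 removes it. In either case, the lower bound transfers back to $H$. ∎

## 5. Data Reduction for Classes of Bounded Degree

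This section proves Theorem 4. Let all graphs in $\Pi$ have maximum degree at most $\Delta$, and let the connected forbidden induced subgraphs have at most $d$ vertices, where $d\ge2$. Their induced copies are called *obstructions*. Put $b=2(\Delta+1)^d$.

### 5.1. The Algorithm

The following procedure takes a graph $G$, a nonempty solution $X$, and an integer $\omega\ge2$. Write $Y=V(G)\setminus X$, and let $T$ be the least integer with $\omega^T>|X|$. As in [8], it alternates between packing stars and excluding vertices.

> **Procedure layers$(G,X,\omega)$**
>
> Set $X_0=Z_0=\emptyset$. For $j=0,\dots,T-1$:
>
> 1. Compute a packing of vertex-disjoint stars with centers in $X\setminus X_j$ and at most $\omega+\Delta$ leaves each in $Y\setminus Z_j$, maximizing the number of edges.
> 2. Let $W_j$ contain the vertices of $X\setminus X_j$ with fewer than $\omega+\Delta$ leaves. Close $W_j$ under the following rule: if a vertex of $W_j$ is adjacent to a leaf of a star, add the center of that star.
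> 3. Set $X_{j+1}=X_j\cup W_j$.
> 4. Let $Z_{j+1}$ be the set of vertices at distance at most $d$ in $G[Y]$ from $N(X_{j+1})\cap Y$.

Step 1 is a bipartite matching computation in which each center has $\omega+\Delta$ copies. Note that $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_T$.

### 5.2. Correctness and Size

**Lemma 12.** *For $0\le j\le T$, the following hold.*

1. $|Z_j|\le(\omega+\Delta)|X|b^j$.
2. *Every obstruction that meets $Y\setminus Z_j$ also meets $X\setminus X_j$.*
3. *For every minimum solution $S$, both $|(X\setminus X_j)\setminus S|$ and $|S\cap(Y\setminus Z_j)|$ are at most $|X|/\omega^j$.*

*Proof.* (1) Every neighbor of $W_j$ in $Y\setminus Z_j$ is a leaf of the packing, since otherwise an alternating path would augment the packing. By Step 2, its center lies in $W_j$. There are therefore at most $(\omega+\Delta)|X|$ such neighbors.

We also have $N(X_j)\cap Y\subseteq Z_j$, and $G[Y]$ has maximum degree at most $\Delta$. Hence
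$$|Z_{j+1}|\le(\Delta+1)^d\bigl(|Z_j|+(\omega+\Delta)|X|\bigr),$$
and the bound follows by induction.

(2) Every obstruction meets $X$ and is connected. Take a shortest path within the obstruction from a vertex of $Y\setminus Z_j$ to $X$. If the path ended in $X_j$, then its first vertex would belong to $Z_j$.

(3) Put $m_j=|(X\setminus X_j)\setminus S|$ and $s_j=|S\cap(Y\setminus Z_j)|$. By (2), the set
$$\bigl(S\setminus(Y\setminus Z_j)\bigr)\cup(X\setminus X_j)$$
is a solution. Since $S$ is minimum, $s_j\le m_j$.

Each vertex of $X\setminus X_{j+1}$ has $\omega+\Delta$ private leaves in $Y\setminus Z_j$. If it is not in $S$, then at least $\omega$ of these leaves are in $S$. Thus $\omega m_{j+1}\le s_j\le m_j$. The claim follows from $m_0\le|X|$. ∎

*Proof of Theorem 4.* We may assume $k\ge1$. Compute a maximal packing of obstructions. If it has more than $k$ members, answer no, and if it is empty, answer yes. Otherwise, its vertex set $X$ is a solution with $|X|\le dk$.

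Run the procedure with $\omega=2^{\lceil\sqrt{\log(dk)}\rceil}$, so that $T=O(\sqrt{\log (dk)})$. Put $A=X\setminus X_T$ and $B=Y\setminus Z_T$.

By Lemma 12(3), every minimum solution contains $A$. By Lemma 12(2), adding $A$ to a solution for $G'=G-(A\cup B)$ gives a solution for $G$. Hence $(G',k-|A|)$ is equivalent to $(G,k)$, where a negative parameter means no. By Lemma 12(1), $G'$ has $k\cdot2^{O(\sqrt{\log k})}$ vertices. This is the kernel.

For the compression, note that $X_T$ is a solution for $G'$ of size at most $dk$. If it is empty, the instance is trivial. Otherwise, run the procedure on $G'$ with this solution and $\omega=2$. From now on, $X$, $Y$, $T$, and $Z_j$ refer to this second run.

Put $a_j=|X|/2^j+\Delta$. By Lemma 12(3), a vertex of $X$ with more than $a_j$ neighbors in $Y\setminus Z_j$, for some $j\le T$, belongs to every minimum solution. Delete all such vertices and decrease the parameter accordingly.

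We now encode the remaining instance. The edges inside $X$ take $O(k^2)$ bits. The parameter, the graph induced by $Y$, and the nested sets $Z_j$ take $k^{1+o(1)}$ bits.

Consider a remaining vertex $x\in X$ and an index $j<T$. The neighborhood of $x$ in $Z_{j+1}\setminus Z_j$ has at most $a_j$ elements, chosen from at most $U_j=(2+\Delta)|X|b^{j+1}$ vertices. There are at most $(\mathrm eU_j/a_j)^{a_j}$ such subsets, and $U_j/a_j\le(2+\Delta)b^{j+1}2^j$. The index of the neighborhood among these subsets can be computed in polynomial time and takes $O((j+1)a_j)$ bits.

Summing over $j$ gives $O(|X|+T^2)=O(k)$ bits for $x$. In addition, $x$ has at most $\Delta$ neighbors in $Y\setminus Z_T$, which take $O(\log k)$ bits. The total over all $x\in X$ is $O(k^2)$. ∎

*Proof of Corollary 5.* Let $\Pi$ be the class of graphs with no subgraph in $\mathcal F$. It is hereditary and additive, and it is defined by finitely many connected forbidden induced subgraphs. If $\mathcal F$ contains a star, then $\Pi$ has bounded degree and Theorem 4 applies. Otherwise, $\Pi$ contains all stars and Theorem 2 applies. ∎

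## 6. Conclusion

Assuming $\mathrm{NP}\ne\mathrm{coNP}$, Vertex Cover and Cluster Vertex Deletion are, up to complementation, the only nontrivial $H$-Free Deletion problems with linear-vertex kernels. The obstacle is that a single deletion can destroy two forbidden subgraphs at once. Recording which pairs of forbidden subgraphs overlap costs a logarithmic factor, and for additive hereditary classes containing all stars this cost cannot be avoided.

Several questions remain. We have determined the compression exponent of $H$-Free Deletion only up to a constant factor. Already for Cograph Deletion, the optimal size lies somewhere between $k^2\log k$ and $k^4\log k$. We also do not know whether every class in Theorem 4 admits a linear-vertex kernel. A positive answer would turn Corollary 5 into a dichotomy for the number of vertices as well.
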